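\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The average degree that forces a hybrid expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hybrid expander is a sublinear expander in which all sets of polylogarithmic size have vertex expansion at least a given constant $K$. Dragani\'c showed that the average degree needed to force such a subgraph in an $n$-vertex graph lies between $\Omega(\log^* n)$ and $2^{O(\log^* n)}$. We close this exponential gap by proving that the answer is $2^{\Theta(\log^* n)}$ for every $K\ge 10$. If an $h$-vertex subgraph is instead required to expand on all sets of size at most $h^{\gamma}$, we show that the threshold is polylogarithmic in $n$, with exponent asymptotic to $\log K/(2\log(1/\gamma))$ for large $K$. Our examples are random subgraphs of tensor products of locally sparse graphs.
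\end{abstract}

\section{Introduction}

For a set $X$ of vertices in a graph $H$, let $N_H(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Koml\'os and Szemer\'edi~\cite{KS1,KS2} discovered that every graph has a subgraph $H$ of comparable average degree in which $|N_H(X)|/|X|$ is at least inverse polylogarithmic for all sets $X$ containing at most half of the vertices. These \emph{sublinear expanders} are now a basic tool in extremal graph theory; see the surveys~\cite{Letzter,Montgomery}. Moshkovitz and Shapira~\cite{MS} showed that a logarithmic loss in the expansion cannot be avoided. However, many embedding methods need expansion by a large constant factor, and need it only for small sets. This suggests the following notion.

\begin{definition}
Let $K$ be a positive integer and let $f$ be a function. A graph $H$ on $h\ge 2$ vertices is a \emph{$(K,f)$-expander} if
\begin{itemize}
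\item[(E1)] $|N_H(X)|\ge |X|/\log^2 h$ whenever $|X|\le h/2$, and
\item[(E2)] $|N_H(X)|\ge K|X|$ whenever $|X|\le f(h)$.
\end{itemize}
Let $d(n;K,f)$ be the largest average degree of a graph on at most $n$ vertices that has no $(K,f)$-expander as a subgraph.
\end{definition}

For $f(h)=\log^T h$ these are the \emph{hybrid expanders} of Dragani\'c~\cite{Draganic}, who introduced them in order to find nested cycles without geometric crossings. He proved the following bounds.

\begin{theorem}[Dragani\'c~\cite{Draganic}]\label{thm:old}
For fixed $K\ge 10$ and $T\ge1$,
\[
\Omega(\log^* n)\le d(n;K,\log^T)\le 2^{O(\log^* n)}.
\]
\end{theorem}

The upper bound comes from passing repeatedly to a set that fails to expand, together with its neighbourhood. There are $O(\log^* n)$ steps, and each may divide the degree by a constant. The lower bound gains only an additive constant at each scale. Our main result shows that the multiplicative loss is necessary. To state it, put
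\[
\lambda_K=\frac{(K-1)^{1-2/K}}{2\sqrt{K-2}}.
\]
Then $\lambda_K>1$ for all $K\ge10$, and $\lambda_K\sim\sqrt K/2$ as $K\to\infty$.

\begin{theorem}\label{thm:main}
For fixed $K\ge10$ and $T\ge1$,
\[
\lambda_K^{(1-o(1))\log^* n}\le d(n;K,\log^T)\le O\big((4K+4)^{\log^* n}\big).
\]
In particular, $d(n;K,\log^T)=2^{\Theta(\log^* n)}$.
\end{theorem}

The new part is the lower bound, and it holds even if (E1) is dropped from the definition. The upper bound is Dragani\'c's argument with the dependence on $K$ recorded.

Thus our construction gains a factor of order $\sqrt K$ per scale, while the usual argument loses a factor of order $K$. We show that $\sqrt K$ is correct, up to logarithmic factors in $K$, in two settings. The first concerns sets of polynomial size. Below, $\Lambda_K=C\sqrt K\log^2K$ for a sufficiently large absolute constant $C$.

\begin{theorem}\label{thm:poly}
Fix $K\ge10$ and $\gamma\in(0,1)$, and let $f(h)=h^\gamma$. Then
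\[
(\log n)^{\frac{\log\lambda_K}{\log(1/\gamma)}-o(1)}\le d(n;K,f)\le(\log n)^{\frac{\log\Lambda_K}{\log(1/\gamma)}+2+o(1)}.
\]
\end{theorem}

Both exponents are asymptotic to $\log K/(2\log(1/\gamma))$ as $K\to\infty$, which is half of what the usual argument gives. The second setting is that of hybrid expanders in graphs whose maximum degree is polynomial in their average degree. The graphs giving the lower bound in Theorem~\ref{thm:main} are of this kind.

\begin{theorem}\label{thm:regular}
Fix $K\ge10$, $T\ge1$ and $\varepsilon>0$, and let $n$ be sufficiently large. Every graph with at most $n$ vertices, average degree $d\ge\Lambda_K^{(1+\varepsilon)\log^* n}$ and maximum degree at most $d^{1/\varepsilon}$ contains a $(K,\log^T)$-expander.
\end{theorem}

\subsection*{An overview of the proof}

For the lower bounds, let $q=K-1$ and take the tensor product of $j$ nearly $q$-regular, locally sparse graphs of rapidly increasing orders. Its degree is about $q^j$. Nevertheless, every large subgraph can be split into small cells so that a typical vertex has neighbours in fewer than $K$ cells (Lemma~\ref{lem:large}). A small subgraph, on the other hand, lies in a product of near-forests, so its average degree is at most about $(2\sqrt{q-1})^j$. This is exponentially smaller than $q^j$. Random deletion of edges therefore makes all small subgraphs sparse and still leaves degree exponential in $j$ (Lemma~\ref{lem:small}).

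For the upper bounds, we work in a bipartite graph and keep track of the degrees on the two sides separately. A set that fails to expand costs a large factor on one side only. Before testing expansion we keep a random part of one side, and the sampling rate determines how much each side can lose (Lemma~\ref{lem:step}). A suitable choice of rates shares the total loss between the sides.

\subsection*{Notation and Standard Tools}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The number of edges inside a set $X$ is $e(X)$, and the number between disjoint sets $X,Y$ is $e(X,Y)$. Logarithms have base $2$, except for $\ln$, and $\log^* n$ is the number of logarithms needed to bring $n$ down to at most $1$. Throughout, $K\ge10$ is fixed and $f(h)$ is either $\log^T h$ with $T\ge1$ or $h^\gamma$ with $0<\gamma<1$. Thus $f$ is increasing and $f(h)\ge1$ for $h\ge2$. We use the following facts.

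\begin{itemize}
\item[(F1)] In a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, each vertex lies in at most $(e\Delta)^k$ connected sets of size $k$.
\item[(F2)] If a bipartite graph with sides $A,B$ has at least $a|A|+b|B|>0$ edges, then it has a nonempty subgraph with degrees at least $a$ in $A$ and at least $b$ in $B$. (Delete vertices of smaller degree one at a time.)
\item[(F3)] If every nonempty vertex set $U$ of a loopless multigraph spans at most $k(|U|-1)$ edges, then its edges can be partitioned into $k$ forests (Nash-Williams~\cite{NW}).
\item[(F4)] The spectral radius of a graph is at least its average degree, is monotone under taking subgraphs, and is multiplicative under tensor products. For $q\ge2$, a forest of maximum degree at most $q$ has spectral radius at most $2\sqrt{q-1}$.
\end{itemize}

\section{Products of locally sparse graphs}\label{sec:lower}

In this section $q=K-1$, the integer $j$ is sufficiently large in terms of $K$, and $r=j^2$. Call a vertex set $W$ \emph{thin} if $e(U)\le(1+1/r)(|U|-1)$ for every nonempty $U\subseteq W$. The factors of our product come from a standard first moment calculation.

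\begin{lemma}\label{lem:base}
For every integer $m\ge1$ there is a graph on $2^{r^2}m$ vertices, with maximum degree at most $q$ and average degree at least $(1-1/r)q$, in which every set of at most $m$ vertices is thin.
\end{lemma}

\begin{proof}
Take the union, as a multigraph, of $q$ independent uniformly random perfect matchings between two sets of size $\nu=2^{r^2-1}m$. For $1\le u\le m$, let $k=k(u)$ be the least integer larger than $(1+1/r)(u-1)$, and call a $u$-set bad if it spans at least $k$ edges. The expected number of bad $u$-sets is at most
\[
\Big(\frac{2e\nu}{u}\Big)^u2^{qu}\Big(\frac u\nu\Big)^k=(2^{q+1}e)^u\Big(\frac u\nu\Big)^{k-u}.
\]
We always have $k\ge u$. If $u\ge2r+2$, then $k-u\ge u/(2r)$, and the expression above is at most $2^{-u}$. Hence the expected number of edges inside bad sets is $2^{O(qr)}\le q\nu/r$. Fix an outcome with at most this many such edges and delete them. Parallel edges lie in bad sets, so the resulting graph is simple.
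\end{proof}

\begin{lemma}\label{lem:thin}
Let $W$ be a thin set in a graph $C$ of maximum degree at most $q$.
\begin{itemize}
\item[(i)] The spectral radius of $C[W]$ is at most $(1+1/r)\,2\sqrt{q-1}$.
\item[(ii)] There is a random partition of $W$ into parts of size at most $q^r$ that separates the ends of each edge of $C[W]$ with probability at most $2/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each edge of $C[W]$ by $r$ parallel edges and apply (F3). We obtain $r+1$ forests on $W$ such that each edge of $C[W]$ lies in exactly $r$ of them. Their adjacency matrices sum to $r$ times that of $C[W]$, so (i) follows from (F4) and the triangle inequality.

For (ii), choose one of the forests uniformly at random and root its components. Choose $z\in\mathbb Z_r$ uniformly, and delete the edges from vertices of depth $z$ modulo $r$ to their children. The remaining components have at most $1+q+\dots+q^{r-1}\le q^r$ vertices. An edge of $C[W]$ is missing from them with probability at most $1/(r+1)+1/r$.
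\end{proof}

We now define the product. Put $P=q^{rj}$ and $s_0=P$. For $i=1,\dots,j$ in turn, let
\[
m_i=\begin{cases}2^{s_{i-1}}&\text{if }f(h)=\log^Th,\\[2pt]
\big\lceil P s_{i-1}^{1/\gamma-1}\big\rceil&\text{if }f(h)=h^\gamma,\end{cases}
\]
let $C_i$ be given by Lemma~\ref{lem:base} with $m=q^{r+1}m_i$, and put $s_i=s_{i-1}v(C_i)$. In both cases, for all $h\ge2$ and all $i$,
\begin{equation}\label{eq:scales}
f(h)<s_{i-1}\ \Longrightarrow\ h/m_i\le f(h),
\qquad\qquad
f(h)<P\ \Longrightarrow\ h\le m_i.
\end{equation}
For $f(h)=\log^Th$ this follows from $f(h)\ge\log h$. For $f(h)=h^\gamma$, the first hypothesis gives $h^{1-\gamma}<s_{i-1}^{1/\gamma-1}\le m_i$, and the second gives $h<P^{1/\gamma}\le m_i$.

Let $\Pi$ be the tensor product of $C_1,\dots,C_j$. Its vertex set is $V(C_1)\times\dots\times V(C_j)$, and $x$ is adjacent to $y$ if $x_iy_i\in E(C_i)$ for every $i$. It has at most $s_j$ vertices, maximum degree at most $q^j$, and average degree at least $(1-1/r)^jq^j\ge q^j/2$. The next lemma is the heart of the construction.

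\begin{lemma}\label{lem:large}
No subgraph $H$ of $\Pi$ with $f(v(H))\ge P$ satisfies \textup{(E2)}.
\end{lemma}

\begin{proof}
Let $h=v(H)$. Call $c\in V(C_i)$ \emph{heavy} if it is the $i$th coordinate of more than $h/m_i$ vertices of $H$. Let $W_i$ be the set of vertices of $C_i$ within distance $r$ of a heavy vertex. There are fewer than $m_i$ heavy vertices, so $|W_i|\le q^{r+1}m_i$ and $W_i$ is thin.

Choose $R_i\in\{1,\dots,r\}$ uniformly, and let $U_i\subseteq W_i$ be the set of vertices within distance $R_i$ of a heavy vertex. Partition $W_i$ by Lemma~\ref{lem:thin}(ii), and restrict this partition to $U_i$. All these choices, for all $i$, are independent.

Give each $x\in V(\Pi)$ a \emph{label} by reading its coordinates in the order $x_j,x_{j-1},\dots,x_1$. If $x_i\in U_i$, record the part containing $x_i$ and continue. If $x_i\notin U_i$, record $x_i$ and stop. The labels partition $V(H)$ into nonempty \emph{cells}.

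Every cell has at most $f(h)$ vertices. Indeed, if the reading never stops, the cell has at most $(q^r)^j=P$ vertices. If it stops at $i$, the cell has at most $P\prod_{k<i}v(C_k)=s_{i-1}$ vertices. It also has at most $h/m_i$ vertices, since the recorded vertex $x_i$ is not heavy. By~\eqref{eq:scales}, one of these two numbers is at most $f(h)$.

Fix $y\in V(H)$, and let $Z(y)$ be the number of distinct labels on the neighbours of $y$ in $\Pi$. Let $\alpha_i$ be the number of neighbours of $y_i$ outside $U_i$, and let $\beta_i$ be the number of parts of $U_i$ containing a neighbour of $y_i$. Then $Z(y)\le Z_j$, where
\[
Z_0=1,\qquad Z_i=\alpha_i+\beta_iZ_{i-1}.
\]
Put $p_i=\mathbb P(y_i\in U_i)$, and consider a neighbour $c$ of $y_i$. The probability that exactly one of $c,y_i$ lies in $U_i$ is at most $1/r$. The probability that both do, but in different parts, is at most $2/r$. Hence
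\[
\mathbb E\alpha_i\le q(1-p_i+1/r),\qquad \mathbb E\beta_i\le p_i+3q/r.
\]
Since $\beta_i$ is independent of $Z_{i-1}$, we get $\mathbb EZ_i\le(1+4q/r)\max\{q,\mathbb EZ_{i-1}\}$. As $r=j^2$ and $j$ is large, it follows that
\[
\mathbb EZ(y)\le q(1+4q/r)^j<q+1=K.
\]
So in some outcome $\sum_X|N_H(X)|\le\sum_{y\in V(H)}Z(y)<Kh$, where the first sum is over all cells. Some cell $X$ then has $|N_H(X)|<K|X|$.
\end{proof}

It remains to destroy the small expanders.

\begin{lemma}\label{lem:small}
The graph $\Pi$ has a spanning subgraph $G$ of average degree at least $\lambda_K^j/25$ in which no subgraph on two or more vertices satisfies \textup{(E2)}.
\end{lemma}

\begin{proof}
Let $m=\min_i m_i$ and $\rho=(2\sqrt{q-1})^j$. If $S\subseteq V(\Pi)$ and $|S|\le m$, then the projection of $S$ to each $C_i$ is thin. By Lemma~\ref{lem:thin}(i) and (F4), the average degree of $\Pi[S]$ is at most $(1+1/r)^j\rho\le2\rho$. Thus $e(S)\le\rho|S|$.

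Keep each edge of $\Pi$ independently with probability $p=q^{-2j/K}/(10\rho)$, so that $pq^j=\lambda_K^j/10\ge1$. Call a nonempty set $S$ \emph{bad} if $|S|\le m$, the graph $\Pi[S]$ is connected, and at least $k=\lceil K|S|/2\rceil$ of its edges are kept. Since $k\ge5|S|$, the probability that $S$ is bad is at most
\[
\Big(\frac{e\rho|S|p}{k}\Big)^k\le\Big(\frac{e}{50}\,q^{-2j/K}\Big)^k\le\big(10^{-6}q^{-j}\big)^{|S|}.
\]
By (F1), a given vertex lies in a bad set with probability at most $10^{-5}$.

Form $G$ from the kept edges by deleting all edges that meet a bad set. The number of kept edges at a vertex has second moment at most $2(pq^j)^2$. By the Cauchy--Schwarz inequality, we delete at most $0.01pq^jv(\Pi)$ edges in expectation, while the expected number of kept edges is at least $pq^jv(\Pi)/4$. So in some outcome $G$ has average degree at least $0.4pq^j=\lambda_K^j/25$.

Suppose that $H\subseteq G$ has at least two vertices and satisfies (E2). By Lemma~\ref{lem:large} and~\eqref{eq:scales}, $v(H)\le m$. Applying (E2) to single vertices shows that $H$ has minimum degree at least $K$. Then the vertex set of any component of $H$ is bad, and its edges were deleted, a contradiction.
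\end{proof}

\section{Expanders}\label{sec:upper}

For $n\ge4$, define the number of scales by
\[
t(n)=\log^*n\quad\text{if }f(h)=\log^Th,\qquad\quad
t(n)=\Big\lceil\frac{\log\log n}{\log(1/\gamma)}\Big\rceil\quad\text{if }f(h)=h^\gamma.
\]

\begin{lemma}\label{lem:iterate}
There is $c=c(f)$ such that, for all $\Gamma\ge2$ and $n\ge4$, applying the map $x\mapsto\Gamma f(x)$ to $n$ a total of $t(n)$ times gives a number that is at most $\Gamma^c$.
\end{lemma}

\begin{proof}
Let $x_0=n,x_1,\dots$ be the iterates. If $f(h)=h^\gamma$, then $\log x_i\le\gamma^i\log n+(\log\Gamma)/(1-\gamma)$, which suffices. If $f(h)=\log^Th$, let $y_0=n$ and $y_{i+1}=\max\{2,\log y_i\}$, and choose $k\ge T+1$ with $k^T\le4^{k-T-1}$. Then $x_i\le(\Gamma y_i)^k$ by induction, because
\[
x_{i+1}\le\Gamma\big(k\log(\Gamma y_i)\big)^T\le\Gamma(k\Gamma y_{i+1})^T\le(\Gamma y_{i+1})^k.
\]
Since $y_{t(n)}=2$, we may take $c=2k$.
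\end{proof}

We obtain (E1) from a minimal dense subgraph. This is a weighted form of a well-known argument; compare~\cite{KS1,SS} and the treatment of minimal subgraphs in~\cite{JMY}. For vertex weights $w$, we write $w(X)$ for the total weight of a set or a graph $X$.

\begin{lemma}\label{lem:minimal}
Let $w_0$ be sufficiently large in terms of $\rho\ge1$. Let $G$ be a nonempty graph with vertex weights $w(v)\in[w_0,\rho w_0]$ and $e(G)\ge2w(G)$. Then $G$ has a nonempty subgraph $J$ that satisfies \textup{(E1)} and in which each vertex $v$ has degree at least $w(v)$.
\end{lemma}

\begin{proof}
Let $g(x)=2-(\log x)^{-1/2}$ for $x\ge2$, and $g(x)=1$ for $x<2$. Take a smallest nonempty induced subgraph $J$ with $e(J)\ge g(v(J))w(J)$, and let $h=v(J)$. Every proper subset $Z$ of $V(J)$ has $e(Z)\le g(|Z|)w(Z)$. Since $g$ is non-decreasing, every $X\subseteq V(J)$ therefore meets at least $g(h)w(X)$ edges of $J$. This gives the degree condition, and shows that $h>w_0$.

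Suppose that $X$ violates (E1). Then $Z=X\cup N_J(X)$ has at most $3h/4$ vertices, and
\[
g(h)w(X)\le e(Z)\le g(3h/4)\Big(1+\frac{\rho}{\log^2h}\Big)w(X).
\]
This is impossible for large $h$, as $g(h)-g(3h/4)=\Theta((\log h)^{-3/2})$.
\end{proof}

The following consequence is the argument of~\cite{Draganic}. We need it for both choices of $f$.

\begin{corollary}\label{cor:simple}
We have $d(n;K,f)=O_{K,f}\big((4K+4)^{t(n)}\big)$. In particular, there is $C_1=C_1(K,f)\ge1$ with $d(n;K,f)\le(\log n)^{C_1}$ for all $n\ge4$.
\end{corollary}

\begin{proof}
Let $G$ have large average degree $d$ and no $(K,f)$-expander. Apply Lemma~\ref{lem:minimal} with all weights equal to $d/4$. The resulting graph $J$ has a set $X$ violating (E2). Then $X\cup N_J(X)$ has at most $(K+1)f(v(G))$ vertices and spans a graph of average degree at least $d/(4K+4)$. By Lemma~\ref{lem:iterate}, repeating this $t(n)$ times leaves a graph of bounded order, and hence of bounded average degree.
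\end{proof}

To do better, we distinguish the two sides of a bipartite graph. Put $M=641$.

\begin{definition}
An \emph{$(a,b)$-graph} is a nonempty bipartite graph with sides $A,B$ in which all degrees in $A$ lie in $[a,Ma]$ and all degrees in $B$ lie in $[b,Mb]$.
\end{definition}

\begin{lemma}\label{lem:regularise}
There is an absolute constant $C_0$ with the following property. Let $R\ge2$, and let $H$ be a nonempty bipartite graph with degrees in $[a,Ra]$ on side $A$ and in $[b,Rb]$ on side $B$. If $1\le a'\le a/(C_0\log^2R)$ and $1\le b'\le b/(C_0\log^2R)$, then $H$ contains an $(a',b')$-graph.
\end{lemma}

\begin{proof}
Suppose first that $R>20$, and let $\ell=\lfloor\log R\rfloor+1$. For $0\le i<\ell$, let $A_i$ consist of the vertices of $A$ with degree in $[2^ia,2^{i+1}a)$, and define $B_i$ similarly. Since
\[
\sum_{i,k}\big(2^ia|A_i|+2^kb|B_k|\big)\le2\ell\, e(H),
\]
some pair $i,k$ has $e(A_i,B_k)\ge(2^ia|A_i|+2^kb|B_k|)/(2\ell)>0$. By (F2), we can pass to a subgraph in which $R$ is replaced by $4\ell<R$, while $a$ and $b$ decrease by a factor of at most $2\ell$. Repeat this until $R\le20$. As $4\ell\le\sqrt R$ for large $R$, the total loss is $O(\log^2R)$.

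So we may assume that $R\le20$, $a'\le a/8$ and $b'\le b/8$. Keep the vertices of $A$ with probability $\alpha=8b'/b$ and those of $B$ with probability $\beta=8a'/a$, independently, obtaining $A'$ and $B'$. Then delete all edges at vertices of $A'$ of degree above $Ma'$ and at vertices of $B'$ of degree above $Mb'$. By Markov's inequality, an edge whose ends are both kept is deleted with probability at most $1/2$. So at least $\alpha\beta e(H)/2$ edges remain in expectation, whereas $\mathbb E(a'|A'|+b'|B'|)\le\alpha\beta e(H)/4$. Apply (F2) to a suitable outcome.
\end{proof}

Next we show that local sparsity scales correctly when one side is sampled. There are too many small sets for a direct union bound, so we describe them by fingerprints, in the manner of Kleitman and Winston~\cite{KW}. As in~\cite{BL}, only connected sets need to be counted. Related sampling results for nearly regular sublinear expanders were proved by Christoph, Hunter and Sudakov~\cite{CHS}.

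\begin{lemma}\label{lem:sample}
Let $H$ be a bipartite graph with sides $A,B$ and maximum degree at most $\Delta$, where $\Delta\ge2$, in which all degrees in $B$ are at most $m$. Let $S\ge1$, $\sigma>0$, $0<\theta\le m$ and $0<\beta\le1$ satisfy $\beta\sigma\theta^2\ge10^3m^2\ln\Delta$. Suppose that
\[
e(X,Y)\le\sigma|X|+\theta|Y|\qquad\text{for all $X\subseteq A$, $Y\subseteq B$ with $|X|\le\Delta S$.}
\]
Let $B'$ contain each vertex of $B$ independently with probability $\beta$. Then there is a set $R\subseteq B$, depending on $B'$, such that $\mathbb E|R|\le|B|/\Delta^3$ and
\[
e(X,Y)\le8\beta\sigma|X|+4\theta|Y|\qquad\text{for all $X\subseteq A$, $Y\subseteq B'\setminus R$ with $|Y|\le S$.}
\]
\end{lemma}

\begin{proof}
Put $\mu=2\beta\sigma$, $\omega=10m\ln\Delta$ and $\pi=\theta/(4\omega)\le1$. Then $\pi\mu\ge50m/\theta\ge50$. Write $d_Z(v)$ for the number of neighbours of $v$ in $Z$, and $x_+=\max\{x,0\}$. For $F\subseteq B$ define
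\[
A(F)=\{u\in A:d_F(u)\ge2\pi\mu\},\qquad
\Psi(F)=\sum_{v\in B'}\big(d_{A(F)}(v)-\theta\big)_+-\mu|A(F)|-\omega|F|.
\]

Fix $F$ with $|F|\le S$, so that $|A(F)|\le\Delta S$. The numbers $z_v=(d_{A(F)}(v)-\theta)_+$ lie in $[0,m]$, and $\sum_{v\in B}z_v\le\sigma|A(F)|$ by hypothesis. Using $e^x\le1+2x$ on $[0,1]$, we get
\[
\mathbb E\exp\Big(\sum_{v\in B'}z_v/m\Big)\le\exp\big(\mu|A(F)|/m\big).
\]
By Markov's inequality, $\mathbb P(\Psi(F)>0)\le\Delta^{-10|F|}$.

Join two vertices of $B$ in an auxiliary graph if their distance in $H$ is at most $4$. This graph has maximum degree at most $\Delta^4$. Let $R$ be the union of all its connected sets $F$ with $|F|\le S$ and $\Psi(F)>0$. By (F1), each vertex lies in $R$ with probability at most $\sum_{k\ge1}(e\Delta^{-6})^k\le\Delta^{-3}$.

If $F$ has components $F_1,F_2,\dots$ in the auxiliary graph, then $A(F)$ is the disjoint union of the sets $A(F_i)$, and no vertex has neighbours in two of them. Hence $\Psi(F)=\sum_i\Psi(F_i)$, and so
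\begin{equation}\label{eq:psi}
\Psi(F)\le0\qquad\text{for all $F\subseteq B\setminus R$ with $|F|\le S$.}
\end{equation}

Now fix $B'$, and suppose that $X,Y$ violate the conclusion. By (F2), we may assume that they are nonempty, that $d_Y(u)\ge4\mu$ for $u\in X$, and that $d_X(v)\ge4\theta$ for $v\in Y$. Let $F$ contain each vertex of $Y$ independently with probability $\pi$. Then
\[
\Psi(F)\ge\sum_{u\in A(F)}\big(d_Y(u)-\mu\big)-\theta|Y|-\omega|F|.
\]
We estimate the expectation of the sum using Chebyshev's inequality. A vertex $u\in X$ lies in $A(F)$ with probability at least $1/2$, so it contributes at least $3d_Y(u)/8$. A vertex $u$ with $d_Y(u)<\mu$ lies in $A(F)$ with probability at most $d_Y(u)/(\pi\mu^2)$, so it contributes at least $-d_Y(u)/(\pi\mu)$. All other contributions are non-negative. Therefore
\[
\mathbb E\Psi(F)\ge\Big(\frac{3\theta}2-\frac m{\pi\mu}-\theta-\omega\pi\Big)|Y|\ge\Big(\frac14-\frac1{50}\Big)\theta|Y|>0,
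\]
contradicting~\eqref{eq:psi}.
\end{proof}

We can now describe the passage from one scale to the next. Put $L=2K+1$.

\begin{lemma}\label{lem:step}
Let $H$ be an $(a,b)$-graph with maximum degree at most $\Delta$, where $\Delta\ge2$, and with no $(K,f)$-expander. Suppose that $\min\{a,b\}/\log\Delta$ is sufficiently large in terms of $K$. Let $a'\ge a/L^3$ and $b'\ge b/L^3$ satisfy $a'b'=ab/L^2$. Then $H$ has a nonempty subgraph on at most $\Delta^3f(v(H))$ vertices whose degrees in $A$ and $B$ are, respectively, either at least $a/128$ and $b'/128$, or at least $a'/128$ and $b/128$.
\end{lemma}

\begin{proof}
The numbers $Lb'/a$ and $La'/b$ have product $1$. By symmetry, assume that $\beta=Lb'/a\le1$. Then
\[
\beta a=Lb',\qquad\beta a'=b/L,\qquad b/L^3\le b'\le Lb,\qquad\beta\ge1/\Delta.
\]
Let $S=Lf(v(H))$, and consider the two pairs $(\sigma,\theta)=(a/128,b'/128)$ and $(a'/128,b/128)$. Suppose that, for one of them, $e(X,Y)>\sigma|X|+\theta|Y|$ for some $X\subseteq A$ with $|X|\le\Delta S$ and some $Y\subseteq B$. We may assume that $Y\subseteq N_H(X)$, so $|X|+|Y|\le2\Delta^2S\le\Delta^3f(v(H))$. Then (F2) gives the required subgraph.

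Otherwise we find a $(K,f)$-expander, a contradiction. Take $m=MLb$. For both pairs, $\beta\sigma\theta^2\ge b^3/(128^3L^8)\ge10^3m^2\ln\Delta$. Apply Lemma~\ref{lem:sample} to both pairs with the same random set $B'$, let $R$ be the union of the two exceptional sets, and put $H'=H[A,B'\setminus R]$. For $X\subseteq A$ and $Y\subseteq B'\setminus R$ with $|Y|\le S$, we have
\begin{equation}\label{eq:sparse}
e(X,Y)\le\frac{Lb'}{16}|X|+\frac{b'}{32}|Y|
\qquad\text{and}\qquad
e(X,Y)\le\frac b{16L}|X|+\frac b{32}|Y|.
\end{equation}

Give weight $\beta a/8=Lb'/8$ to the vertices of $A$ and weight $b/8$ to those of $B$. Then
\[
\mathbb E\,e(H')\ge\beta e(H)-2|B|/\Delta^2>\beta e(H)/2\ge2\,\mathbb E\,w(H').
\]
Fix an outcome with $e(H')>2w(H')$. The two weights are large and within a factor $L^2$ of each other. So Lemma~\ref{lem:minimal} gives $J\subseteq H'$ satisfying (E1), with degrees at least $Lb'/8$ in $A$ and at least $b/8$ in $B$.

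Suppose that a set $Z$ in one side of $J$ has $|Z|\le f(v(J))$ and $|N_J(Z)|<L|Z|$. Both $Z$ and $N_J(Z)$ have size at most $S$. If $Z\subseteq A$, there are at least $Lb'|Z|/8$ edges between them, contrary to the first inequality in~\eqref{eq:sparse}. If $Z\subseteq B$, there are at least $b|Z|/8$, contrary to the second. So there is no such $Z$.

Finally, let $X\subseteq V(J)$ have size at most $f(v(J))$, and let $Z$ be the larger of $X\cap A$ and $X\cap B$. Then $|N_J(X)|\ge L|Z|-|X\setminus Z|\ge(L-1)|X|/2=K|X|$. Thus $J$ satisfies (E2).
\end{proof}

In Lemma~\ref{lem:step} we choose $a'$ and $b'$, but not which of the two outcomes occurs. In the iteration below, the side that currently has the smaller degree is assigned the smaller loss.

\begin{corollary}\label{cor:upper}
There is $C_2=C_2(K,f)$ such that the following holds for all sufficiently large $n$, with $t=t(n)$. Every graph with at most $n$ vertices, maximum degree at most $\Delta_0$, where $\Delta_0\ge2$, and average degree at least $\Lambda_K^t\,t^{C_2}\log^2\Delta_0$ contains a $(K,f)$-expander.
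\end{corollary}

\begin{proof}
Let $R=128ML^3$ and $\kappa=1/(128C_0\log^2R)$. The constant in $\Lambda_K$ is chosen so that $\sqrt L/\kappa\le\Lambda_K$. Define $z_0=1$ and $z_i=z_{i-1}+1/z_{i-1}$. Squaring gives first $z_i^2\ge2i+1$ and then $z_t^2=2t+O(\log t)$. Put
\[
D=t^{2C_1},\qquad d_0=D\kappa^{-t}L^{z_t^2/4},\qquad\Delta=Md_0.
\]
Then $d_0\le\Lambda_K^t\,t^{O_{K,f}(1)}$ and $\log\Delta=O_{K,f}(t)$. In particular, $D/\log\Delta$ tends to infinity with $n$.

Suppose that $G$ is a counterexample. For $i=t,t-1,\dots,0$ we find $\xi_i,\zeta_i\ge0$ with $\xi_i+\zeta_i=z_i$ and an $(a_i,b_i)$-graph $H_i$, where
\[
a_i=D\kappa^{-i}L^{\xi_i^2},\qquad b_i=D\kappa^{-i}L^{\zeta_i^2},
\]
such that $H_t\subseteq G$, $H_{i-1}\subseteq H_i$ and $v(H_{i-1})\le\Delta^3f(v(H_i))$.

To start, take a bipartite subgraph of $G$ whose minimum degree is at least a quarter of the average degree of $G$. If $C_2$ is large enough, Lemma~\ref{lem:regularise} gives a $(d_0,d_0)$-graph $H_t$ inside it. Set $\xi_t=\zeta_t=z_t/2$. All subsequent graphs have maximum degree at most $\Delta$.

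Given $H_i$ with $i\ge1$, let $\eta=1/z_{i-1}\le1$ and
\[
a'=D\kappa^{-i}L^{(\xi_i-\eta)^2},\qquad b'=D\kappa^{-i}L^{(\zeta_i-\eta)^2}.
\]
Then $a_i/a'=L^{2\eta\xi_i-\eta^2}$ and $b_i/b'=L^{2\eta\zeta_i-\eta^2}$. These two exponents sum to $2\eta(z_i-\eta)=2$. Each is at least $-1$, and hence at most $3$. So Lemma~\ref{lem:step} applies. By symmetry, assume that it gives a subgraph with degrees at least $a'/128$ and $b_i/128$. The degrees on each side are within a factor $R$ of these lower bounds. Set
\[
\xi_{i-1}=\max\{\xi_i-\eta,0\},\qquad\zeta_{i-1}=z_{i-1}-\xi_{i-1}.
\]
Then $\xi_{i-1}^2\le(\xi_i-\eta)^2$ and $0\le\zeta_{i-1}\le\zeta_i$, so $a_{i-1}\le\kappa a'$ and $b_{i-1}\le\kappa b_i$. Lemma~\ref{lem:regularise} now supplies $H_{i-1}$.

By Lemma~\ref{lem:iterate}, $v(H_0)\le\Delta^{3c}$. The minimum degree of $H_0$ is at least $D$, which exceeds $(3c\log\Delta)^{C_1}$ for large $n$. This contradicts Corollary~\ref{cor:simple}.
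\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:poly} and~\ref{thm:regular}}

For each large $j$, Lemma~\ref{lem:small} gives a graph with at most $s_j$ vertices, average degree at least $\lambda_K^j/25$ and no $(K,f)$-expander. Its maximum degree is at most $q^j$, which is polynomial in its average degree. To prove the lower bounds, we only have to estimate $s_j$. Let $Q=2^{j^5}$, so that $2^{r^2+1}q^{r+1}P\le Q$ for large $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Corollary~\ref{cor:simple}. For the lower bound, we have $s_i\le Qs_{i-1}2^{s_{i-1}}$, and hence $Qs_i\le2^{Qs_{i-1}}$. Therefore
\[
\log^*s_j\le j+\log^*(Q^2)=(1+o(1))j.
\]
So we can choose $j=(1-o(1))\log^*n$ with $s_j\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Here $s_i\le Qs_{i-1}^{1/\gamma}$, so $\log s_j\le\gamma^{-j}(j+1)j^5$. We can therefore choose
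\[
j=(1-o(1))\frac{\log\log n}{\log(1/\gamma)}
\]
with $s_j\le n$, which gives the lower bound. The upper bound is Corollary~\ref{cor:upper} with $\Delta_0=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $t=\log^*n$ and $\Delta_0=d^{1/\varepsilon}$. For large $n$,
\[
d/\log^2\Delta_0=d^{1-o(1)}\ge\Lambda_K^{(1+\varepsilon/2)t}\ge\Lambda_K^t\,t^{C_2},
\]
so Corollary~\ref{cor:upper} applies.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm:main}, an argument that begins by extracting a hybrid expander with $K\ge10$ from an arbitrary graph needs average degree exponential in $\log^*n$. In particular, the order of the exponent in the bound for nested cycles in~\cite{Draganic} cannot be reduced by improving the extraction lemma alone.

We have not determined the base of this exponential. It lies between $\lambda_K\sim\sqrt K/2$ and $4K+4$, and it is $K^{1/2+o(1)}$ for graphs whose maximum degree is polynomial in their average degree. The obstacle in general is the factor $\log^2\Delta_0$ in Corollary~\ref{cor:upper}. One cannot simply pass to a regular subgraph first, since Pyber, R\"odl and Szemer\'edi~\cite{PRS} constructed graphs of average degree $\Omega(\log\log n)$ with no $k$-regular subgraph for any $k\ge3$.

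\begin{question}
Is there an absolute constant $C$ such that, for all fixed $K\ge10$ and $T\ge1$ and all sufficiently large $n$, we have $d(n;K,\log^T)\le(C\sqrt K)^{\log^*n}$?
\end{question}

\end{document}
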